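\documentclass[10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RA}{\R^{\A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tp}{{}^t\!}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Short proofs for absolute and dual Roth type]
{Short proofs for the cohomological equation and distributional limit shapes under Roth type conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Marmi, Ulcigrai and Yoccoz on Roth type conditions for interval exchange maps: the existence of H\"older solutions of the cohomological equation under the restricted \emph{absolute} Roth type condition, and the convergence of central Birkhoff sums to distributional limit shapes under the \emph{dual} Roth type condition. Both follow from one estimate on special Birkhoff sums, proved by approximation at a single scale. The absolute condition enters only through the special Birkhoff sum of a trapezoid function. No earlier result on the cohomological equation is used, and the exponents are explicit.
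\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a rotation of the circle, the arithmetic of the angle decides how much regularity is lost in solving $\psi\circ T-\psi=\varphi$. For an interval exchange map (i.e.m.) $T$, the corresponding information is carried by the matrices of Rauzy--Veech induction. After Forni's work on translation flows \cite{For}, Marmi, Moussa and Yoccoz \cite{MMY1} used these matrices to define i.e.m.\ of \emph{Roth type}, and solved the equation for them up to a piecewise constant correction. Under the \emph{restricted} Roth type condition the solution is continuous \cite{MMY2}, and even H\"older continuous \cite{MY}.

Marmi, Ulcigrai and Yoccoz \cite{MUY} introduced two variants of this condition and proved a theorem under each. The purpose of this paper is to prove both theorems, with their full hypotheses and conclusions, by a shorter route. Beyond the construction of the induction we quote only four algebraic facts, listed in \S\,\ref{ss:facts}. Statements of \cite{MUY} are numbered as in its arXiv version.

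\subsection{Absolute Roth type and the cohomological equation}
The absolute Roth type condition asks for positivity of the Rauzy--Veech matrices only on absolute homology, and so allows some induced intervals to be extremely short. Theorem 3.14 of \cite{MUY}, which is Theorem~\ref{thm:A} below, says that the H\"older regularity result of \cite{MY} remains true under this weaker assumption.

The proof in \cite{MUY} is a list of modifications to \cite{MY}, which in turn relies on \cite{MMY1,MMY2}. The complete argument expands the derivative of $\varphi$ over all scales, corrects $\varphi$, bounds all Birkhoff sums by a decomposition in time, applies the Gottschalk--Hedlund theorem on a Cantor model of $T$, and estimates the solution by an infinite decomposition in space. Later work has extended this scheme to other Diophantine classes \cite{FMM} and, under a different full measure condition, to optimal exponents \cite{FK}. For the related problem of conjugacies, Ghazouani and Ulcigrai \cite{GU} replace the decomposition in space by the analysis of one orbit. Our proof is shorter for three reasons.

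\begin{enumerate}
\item The derivative of $\varphi$ is approximated by a step function at \emph{one} scale (Proposition~\ref{prop:basic}). This removes the expansion over all scales and the case distinction that goes with it.
\item A trapezoid function whose two slopes lie in the same Rokhlin tower has a piecewise constant special Birkhoff sum, and this sum is an absolute class (Lemma~\ref{lem:trap}). This observation replaces both length estimates of \cite[\S\,3.4]{MUY}, including the study of extremal rays of cones.
\item The solution is an explicit uniform limit, and the same lemma shows that a short interval meets at most $d+2$ floors, where $d$ is the number of exchanged intervals. The H\"older bound is then also read at one scale (Proposition~\ref{prop:transfer}). We need no Cantor model, no Gottschalk--Hedlund theorem and no decomposition in space.
\end{enumerate}

Several ingredients are inherited. The plan of estimating the derivative and then correcting the function comes from \cite{MMY1}, as does the device of pulling a vector back to time $0$ in order to use the spectral gap. The vectors $\Phi_k$ of \S\,\ref{ss:correction} and the use of symplectic duality come from \cite[\S\S\,3.2, 3.5]{MY}, and the argument excluding jumps from \cite[\S\,3.2]{MMY2}. The idea of finding an absolute class by the pigeonhole principle is in \cite[Proposition 3.13]{MUY}. Approximation by step functions (see for instance \cite{CC}), the construction of a transfer function along towers, and Bernstein's way of deducing regularity from a rate of approximation are all familiar tools.

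\subsection{Dual Roth type and distributional limit shapes}
Rescaled graphs of Birkhoff sums of a vector with positive Lyapunov exponent converge to the \emph{limit shapes} of \cite{MMY3}, which are closely related to the H\"older cocycles of Bufetov \cite{Bu}. For a vector with zero exponent, Theorem 5.6 of \cite{MUY} gives convergence against H\"older test functions, at a polynomial rate, provided that the backward induction is of dual Roth type. This is Theorem~\ref{thm:B} below.

We keep the dual special Birkhoff sums of \cite{MUY}, but they need no separate analysis, since Proposition~\ref{prop:basic} covers them too. One integration by parts then replaces the comparison of graphs at different levels. The limit distribution and the correction in the cohomological equation arise in the same way, by pairing an approximate orbit of a cocycle with an exact orbit of the dual cocycle.

\subsection{Outline of the paper}
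Section~\ref{sec:background} fixes notation. Section~\ref{sec:sums} proves the estimate common to both theorems. Section~\ref{sec:absolute} treats the cohomological equation and Section~\ref{sec:dual} the limit shapes. These last two sections are independent of each other.

\section{Background and notation}\label{sec:background}

The material of this section can be found in \cite{Y}. The symbol $\|\cdot\|$ denotes the supremum norm of a vector or a function, and the associated operator norm of a matrix. For a function $f$ on a disjoint union of intervals and $0<\eta\le1$, we write $\|f\|_\eta$ for the sum of $\|f\|$ and the largest $\eta$-H\"older constant of $f$ on one of these intervals.

\subsection{Interval exchange maps and Rauzy--Veech induction}
Let $\A$ be an alphabet with $d\ge2$ letters. An i.e.m.\ $T$ is a bijection of a half-open interval $I=\bigsqcup_{\alpha\in\A}I_\alpha$ which translates each half-open subinterval $I_\alpha$. The orders of the $I_\alpha$ and of their images form the combinatorial data $\pi=(\pi_t,\pi_b)$, always assumed irreducible. The points separating the $I_\alpha$ are the singularities of $T$. We say that $T$ has \emph{no connection} if no $T^m$, $m\ge0$, sends a singularity of $T^{-1}$ to a singularity of $T$. We put $C^r(\sqcup I_\alpha)=\prod_\alpha C^r(\overline{I_\alpha})$, and identify $\RA$ with the functions that are constant on each $I_\alpha$.

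If $T$ has no connection, Rauzy--Veech induction produces decreasing intervals $I^{(n)}=\bigsqcup_\alpha I^{(n)}_\alpha$, $n\ge0$, with the same left endpoint as $I^{(0)}=I$. The first return map $T^{(n)}$ to $I^{(n)}$ is an i.e.m.\ with data $\pi^{(n)}$. For $m\le n$, the images of $I^{(n)}_\alpha$ under the iterates of $T^{(m)}$, from time $0$ until just before the first return, form a tower, and the floors of these $d$ towers partition $I^{(m)}$. Let $B(m,n)_{\alpha\beta}$ be the number of floors of the tower $\alpha$ that lie in $I^{(m)}_\beta$. The \emph{special Birkhoff sum} $S(m,n)\varphi$ is the function on $I^{(n)}$ obtained by summing $\varphi$ along these towers. On $\RA$ the operator $S(m,n)$ is the matrix $B(m,n)$.

The matrix $B(n,n+1)$ is the identity plus one off-diagonal entry equal to $1$, whose column is the \emph{winner} of the step. A finite sequence of steps is \emph{complete} if every letter wins in it at least once.

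\subsection{Suspension data and backward induction}\label{ss:backward}
Let $\Omega_\pi$ be the antisymmetric matrix given by
\[
(\Omega_\pi v)_\alpha=\sum_{\pi_b\beta<\pi_b\alpha}v_\beta-\sum_{\pi_t\beta<\pi_t\alpha}v_\beta .
\]
Its image $H(\pi)$ has dimension $2g$ and carries the symplectic form $\omega(\Omega_\pi v,\Omega_\pi w)={}^tv\,\Omega_\pi w$. A \emph{suspension vector} is a $\tau\in\RA$ with $\sum_{\pi_t\alpha\le k}\tau_\alpha>0>\sum_{\pi_b\alpha\le k}\tau_\alpha$ for $1\le k<d$; an example is $\pi_b-\pi_t$. Its height vector $q=-\Omega_\pi\tau$ is positive. In particular, \emph{$H(\pi)$ contains a positive vector}.

A suspension vector also determines a backward step of the induction, provided that $\sum\tau_\alpha\ne0$. When this can be repeated indefinitely, we obtain maps $T^{(-n)}$, matrices $B(-n,-m)$ and positive height vectors with $q^{(-m)}=B(-n,-m)q^{(-n)}$ for $0\le m\le n$. The matrices, the heights and the itineraries of the towers depend only on $(\pi,\tau)$.

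\subsection{The boundary operator and four standard facts}\label{ss:facts}
Let $u_0<\dots<u_d$ be the endpoints of the $I_\alpha$. Each $u_i$ corresponds to a vertex of the polygon suspending $T$, and hence to an element $c(i)$ of the set $\Sigma$ of marked points; the map $c$ depends only on $\pi$. For $\varphi\in C^0(\sqcup I_\alpha)$, extended by zero outside $I$, define $\partial\varphi\in\R^\Sigma$ by
\[
(\partial\varphi)_p=\sum_{c(i)=p}\bigl(\varphi(u_i-0)-\varphi(u_i+0)\bigr).
\]
Let $C^r_0(\sqcup I_\alpha)$ be the kernel of $\partial$ in $C^r(\sqcup I_\alpha)$. A continuous function on $\overline I$ that vanishes at both ends has zero boundary. If $\varphi\in C^1_0(\sqcup I_\alpha)$, then $\int_I D\varphi=\sum_p(\partial\varphi)_p=0$.

For $m\le n$ and $B=B(m,n)$, we use the following published facts.
\begin{itemize}
\item[(F1)] $\partial S(m,n)\varphi=\partial\varphi$ for all $\varphi\in C^0(\sqcup I^{(m)}_\alpha)$, the marked points at the two levels being naturally identified \cite[Proposition 3.2]{MMY2}.
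\item[(F2)] The kernel of $\partial$ in $\RA$ is $H(\pi)$ \cite[Proposition 3.2]{MMY2}.
\item[(F3)] $B\,\Omega_{\pi^{(m)}}\tp B=\Omega_{\pi^{(n)}}$. Hence $B$ is a symplectic isomorphism from $H(\pi^{(m)})$ to $H(\pi^{(n)})$ \cite{Y}.
\item[(F4)] If the steps from $m$ to $n$ form at least $\max(2,2d-3)$ consecutive complete sequences, then all entries of $B$ are positive \cite[p.~833]{MMY1}.
\end{itemize}
The last one is needed only in Section~\ref{sec:dual}. The first three give, with $C$ depending only on $d$,
\begin{equation}\label{eq:inverse}
\|B^{-1}|_{H(\pi^{(n)})}\|\le C\|B\|,\qquad \|B^{-1}\|\le C\|B\|^2 .
\end{equation}
The first bound follows from $\omega(B^{-1}v,w)=\omega(v,Bw)$. For the second, given $v\in\RA$ at level $n$, choose $w\in\RA$ at level $m$ with $\partial w=\partial B^{-1}v=\partial v$ and $\|w\|\le C\|v\|$, and apply the first bound to $v-Bw\in H(\pi^{(n)})$.

\section{Direct and dual special Birkhoff sums}\label{sec:sums}

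\subsection{Two subdivisions}
Suppose that for each $n\ge0$ we have a disjoint union of intervals $J^{(n)}=\bigsqcup_{\alpha\in\A}J^{(n)}_\alpha$, and a partition of each $J^{(n)}_\beta$ into translates of intervals $J^{(n+1)}_\alpha$. By iteration, $J^{(m)}_\beta$ is partitioned into translates of the $J^{(n)}_\alpha$ for every $n\ge m$. For a function $f$ on $J^{(m)}$ and $x\in J^{(n)}_\alpha$, let $S(m,n)f(x)$ be the sum of the values of $f$ at all the copies of $x$ in $J^{(m)}$. These operators preserve integrals, commute with differentiation, and satisfy $S(n,p)S(m,n)=S(m,p)$. On $\RA$ they act by nonnegative matrices $A(m,n)$. The copies of $J^{(n)}_\alpha$ in $J^{(0)}$ are the \emph{tiles of level $n$ and type $\alpha$}.

By a \emph{subdivision} we mean one of the following two examples.
\begin{itemize}
\item The \emph{direct} subdivision has $J^{(n)}_\alpha=I^{(n)}_\alpha$. The tiles are the floors of the towers, $S(m,n)$ is the special Birkhoff sum, and $A(m,n)=B(m,n)$.
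\item The \emph{dual} subdivision has $J^{(n)}_\alpha=[0,q^{(-n)}_\alpha)$. If the successive floors of the $T^{(-n)}$-tower over $I^{(-m)}_\beta$ lie in $I^{(-n)}_{\alpha_0},I^{(-n)}_{\alpha_1},\dots$, we cut $J^{(m)}_\beta$ from left to right into copies of $J^{(n)}_{\alpha_0},J^{(n)}_{\alpha_1},\dots$. Then $S(m,n)$ is the dual special Birkhoff sum of \cite[\S\,4.2]{MUY}, and $A(m,n)=\tp B(-n,-m)$.
\end{itemize}

Let $h^{(n)}_\alpha$ be the number of tiles of level $n$ and type $\alpha$, and put
\[
N_n=\max_\alpha h^{(n)}_\alpha=\|A(0,n)\| .
\]
Each $h^{(n)}_\alpha$ is nondecreasing in $n$. Moreover $N_0=1$, $N_{n+1}\le2N_n$ and $N_n\to\infty$. The \emph{doubling time} $t_k$, defined as the first $n$ with $N_n\ge2^k$, therefore satisfies $2^k\le N_{t_k}<2^{k+1}$. All our series will be summed along these times, and so will be geometric.

For quantities depending on a level $n$, and possibly on lower levels, we write
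\[
X\lesssim Y\quad\text{if for every $\ep>0$ there is $C_\ep$ such that } X\le C_\ep N_n^\ep\,Y .
\]
At level $t_k$ the permitted loss is thus $C_\ep2^{\ep k}$. Constants never depend on the levels, or on the normalized function being summed.

\begin{definition}
A subdivision is \emph{balanced} if $N_n\lesssim\min_\alpha h^{(n)}_\alpha$. It has \emph{gap} $\theta\in(0,1]$ if $\|A(0,n)v\|\le CN_n^{1-\theta}\|v\|$ for all $n$ and all $v\in\RA$ with $\int_{J^{(0)}}v=0$.
\end{definition}

Since $\sum_\alpha h^{(n)}_\alpha|J^{(n)}_\alpha|=|J^{(0)}|$ and $h^{(n)}=A(m,n)h^{(m)}$, we always have $|J^{(n)}|\ge|J^{(0)}|/N_n$, and a balanced subdivision satisfies
\begin{equation}\label{eq:balance}
|J^{(n)}|\lesssim N_n^{-1},\qquad \|A(m,n)\|\lesssim N_n/N_m .
\end{equation}

\subsection{Estimates for functions with H\"older derivative}
The next proposition says that the special sums of a smooth function are close to an approximate orbit of the matrices $A(m,n)$.

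\begin{proposition}\label{prop:basic}
Consider a balanced subdivision with gap $\theta$. Let $0<\eta\le1$ and $\delta=\theta\eta/4$. Let $F$ be $C^1$ on each $J^{(0)}_\alpha$, with $\|DF\|_\eta\le1$ and $\int_{J^{(0)}}DF=0$. Then
\begin{equation}\label{eq:variation}
V_n:=\int_{J^{(n)}}|DS(0,n)F|\lesssim N_n^{-\delta}.
\end{equation}
If the vectors $\Phi^{(n)}\in\RA$ satisfy $\|S(0,n)F-\Phi^{(n)}\|\le V_n$, then
\begin{equation}\label{eq:pseudo}
\|\Phi^{(n)}-A(m,n)\Phi^{(m)}\|\lesssim N_n^{-\delta}\qquad\text{whenever } m\le n\text{ and }N_n\le4N_m .
\end{equation}
\end{proposition}

\begin{proof}
Given $n$, let $p\le n$ be the first level with $N_p\ge N_n^{\theta/4}$, so that $N_p\le2N_n^{\theta/4}$. Put $f=DF$, and let $\bar f$ be obtained by averaging $f$ over each tile of level $p$. By \eqref{eq:balance},
\[
\|f-\bar f\|\le|J^{(p)}|^\eta\lesssim N_p^{-\eta}.
\]
The function $S(0,p)\bar f$ belongs to $\RA$, has zero integral and has norm at most $N_p$. Hence $v=A(0,p)^{-1}S(0,p)\bar f$ has zero integral, and $\|v\|\le CN_p^3$ by \eqref{eq:inverse} (transposition changes norms by a factor of at most $d$). As $S(0,n)\bar f=A(0,n)v$, we obtain
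\[
\|S(0,n)f\|\le N_n\|f-\bar f\|+CN_n^{1-\theta}N_p^3\lesssim N_n^{1-\delta}.
\]
Multiplying by $|J^{(n)}|\lesssim N_n^{-1}$ gives \eqref{eq:variation}. The left side of \eqref{eq:pseudo} is at most $V_n+\|A(m,n)\|V_m$, so \eqref{eq:pseudo} follows from \eqref{eq:balance} and \eqref{eq:variation}.
\end{proof}

\section{Absolute Roth type and the cohomological equation}\label{sec:absolute}

In this section $T$ is an i.e.m.\ with no connection, rescaled so that $I=[0,1)$. We use the direct subdivision, so $N_n=\|B(0,n)\|$ and tiles are floors.

\subsection{The condition and the result}
Put $n_0=0$, and let $n_{j+1}$ be the first $n>n_j$ such that
\begin{equation}\label{eq:cone}
B(n_j,n)v\ \text{ is positive for every nonzero nonnegative } v\in H(\pi^{(n_j)}).
\end{equation}
This is the sequence of \cite[\S\,3.3]{MUY}: since $H(\pi)$ contains a positive vector, its nonnegative vectors form the closure of its positive cone. The \emph{stable space} $\Gamma_s$ consists of the $v\in\RA$ such that $\|B(0,n)v\|=O(N_n^{-\sigma})$ for some $\sigma>0$. We fix one $\sigma\in(0,1]$ valid for all of $\Gamma_s$.

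\begin{definition}[\cite{MUY}]
The map $T$ is of \emph{restricted absolute Roth type} if the following hold.
\begin{itemize}
\item[(a$'$)] $\|B(n_j,n_{j+1})\|\le C_\ep N_{n_j}^\ep$ for every $\ep>0$.
\item[(b)] The direct subdivision has a gap $\theta\in(0,1]$.
\item[(c)] For $0\le m\le n$, the restriction of $B(m,n)$ to $B(0,m)\Gamma_s$ has norm $\lesssim1$. So does the inverse of the induced map $\RA/B(0,m)\Gamma_s\to\RA/B(0,n)\Gamma_s$.
\item[(d)] $\dim\Gamma_s=g$.
\end{itemize}
\end{definition}

We will use only the first half of (c). The cocycle preserves $\partial$ and $\omega$ and contracts $\Gamma_s$ to zero, so both vanish on $\Gamma_s$. By (F2) and (d), $\Gamma_s$ is therefore a Lagrangian subspace of $H(\pi)$.

\begin{theorem}[{\cite[Theorem 3.14]{MUY}}]\label{thm:A}
Let $T$ be of restricted absolute Roth type, let $\Gamma_u$ be a complement of $\Gamma_s$ in $H(\pi)$, and let $r>1$. Put $\eta=\min(r-1,1)$ and let $0<\bar\delta<\sigma\theta\eta/5$. For every $\varphi\in C^r_0(\sqcup I_\alpha)$ there is a unique pair $\chi\in\Gamma_u$, $\psi\in C^0([0,1])$ such that
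\[
\varphi=\chi+\psi\circ T-\psi,\qquad\int_0^1\psi=0 .
\]
The maps $L_0:\varphi\mapsto\psi$ and $L_1:\varphi\mapsto\chi$ are bounded linear operators from $C^r_0(\sqcup I_\alpha)$ to $C^{\bar\delta}([0,1])$ and to $\Gamma_u$ respectively.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The trapezoid lemma}

\begin{lemma}\label{lem:trap}
An interval $K\subset I$ that contains $d+1$ floors of level $n_j$ contains a floor of level $n_{j+1}$ of every type.
\end{lemma}

\begin{proof}
Two of these floors have the same type, say $[a,a+\ell)$ and $[b,b+\ell)$ with $a<b$. Let $f$ be the trapezoid function which rises affinely from $0$ to $1$ on the first floor, equals $1$ between the two, falls affinely to $0$ on the second, and vanishes elsewhere. It is continuous on $[0,1]$ and zero at both ends, so $\partial f=0$. The two floors lie in the same tower, and $f(a+x)+f(b+x)=1$ for $0\le x<\ell$. Hence
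\[
S(0,n_j)f=S(0,n_j)\mathbf 1_{[a,b)}=:v,
\]
where $v_\alpha$ is the number of floors of level $n_j$ and type $\alpha$ in $[a,b)$. This vector is nonzero and nonnegative, and it lies in $H(\pi^{(n_j)})$ by (F1) and (F2). By \eqref{eq:cone}, the vector $B(n_j,n_{j+1})v=S(0,n_{j+1})\mathbf 1_{[a,b)}$ is positive. Its coordinates count the floors of level $n_{j+1}$ in $[a,b)\subset K$.
\end{proof}

\begin{corollary}\label{cor:balanced}
Assume {\rm(a$'$)}. Then the direct subdivision is balanced, and an interval $K\subset I$ that contains $d+1$ floors of level $n$ satisfies $|K|^{-1}\lesssim N_n$.
\end{corollary}

\begin{proof}
We may ignore finitely many levels and suppose that $n_j\le n<n_{j+1}$ with $j\ge1$. Three applications of (a$'$) give $N_{n_{j+2}}\le C_\ep N_n^\ep N_{n_{j-1}}$ for every $\ep>0$. Thus $N_n\lesssim N_{n_{j-1}}$ and $N_{n_{j+2}}\lesssim N_n$.

There are at least $N_{n_{j-1}}$ floors of level $n_{j-1}$. Applying the lemma to disjoint blocks of $d+1$ adjacent ones, we get $h^{(n)}_\alpha\ge h^{(n_j)}_\alpha\ge\lfloor N_{n_{j-1}}/(d+1)\rfloor$ for every $\alpha$. This proves the first claim. For the second, $K$ contains $d+1$ floors of level $n_{j+1}$, so the lemma gives $|K|\ge|I^{(n_{j+2})}|\ge1/N_{n_{j+2}}$.
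\end{proof}

Condition (a$'$) and the times $n_j$ will not be used again.

\subsection{The correction}\label{ss:correction}
From now on the hypotheses of Theorem~\ref{thm:A} are in force. We put $\delta=\theta\eta/4$ and $\kappa=\sigma\delta$. By homogeneity it is enough to prove the estimates for $\varphi\in C^1_0(\sqcup I_\alpha)$ with $\|\varphi\|\le1$ and $\|D\varphi\|_\eta\le1$.

\begin{proposition}\label{prop:correction}
There is $\chi\in\Gamma_u$, depending linearly on $\varphi$, such that $\|\chi\|\le C$ and
\[
\|S(0,t_k)(\varphi-\chi)\|\lesssim2^{-\kappa k}.
\]
\end{proposition}

\begin{proof}
Write $B_{k,l}=B(t_k,t_l)$, $H_k=H(\pi^{(t_k)})$ and $E_k=B_{0,k}\Gamma_s$. The space $E_k$ is Lagrangian in $H_k$. Define
\[
R_k(x)=\int_0^xS(0,t_k)D\varphi,\qquad \Phi_k=S(0,t_k)\varphi-R_k\in\RA .
\]
Since $\int D\varphi=0$, the continuous function $R_k$ vanishes at both ends of $I^{(t_k)}$. Hence $\partial\Phi_k=\partial\varphi=0$, that is, $\Phi_k\in H_k$. Proposition~\ref{prop:basic} applies to $F=\varphi$. With $e_k=\Phi_k-B_{k-1,k}\Phi_{k-1}$ for $k\ge1$, it gives
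\[
\|R_k\|\lesssim2^{-\delta k},\qquad\|e_k\|\lesssim2^{-\delta k}.
\]

For $w\in E_k$ and $l\ge k$, the invariance of $\omega$ yields
\begin{equation}\label{eq:telescope}
\omega(\Phi_l,B_{k,l}w)-\omega(\Phi_k,w)=\sum_{k<i\le l}\omega(e_i,B_{k,i}w).
\end{equation}
By (c), the $i$-th term is $\lesssim2^{-\delta i}\|w\|$ in absolute value, so the sum converges as $l\to\infty$. The form $\omega$ identifies $\Gamma_u$ with the dual of $\Gamma_s$. We can therefore define $\chi\in\Gamma_u$ by
\[
\omega(\chi,v)=\lim_{l\to\infty}\omega(\Phi_l,B_{0,l}v)\qquad\text{for all }v\in\Gamma_s .
\]
This vector is linear in $\varphi$, and it is bounded by \eqref{eq:telescope} with $k=0$.

Put $x_k=\Phi_k-B_{0,k}\chi$. Letting $l\to\infty$ in \eqref{eq:telescope} shows that the linear form $\omega(x_k,\cdot)$ has norm $\lesssim2^{-\delta k}$ on $E_k$. Extend it from $E_k$ to $H_k$ without increasing its norm, and write the extension as $\omega(y_k,\cdot)$ with $y_k\in H_k$. Only finitely many forms $\omega$ occur and $E_k$ is Lagrangian, so
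\[
\|y_k\|\lesssim2^{-\delta k},\qquad w_k:=x_k-y_k\in E_k .
\]

It remains to bound $w_k$. Put $z_0=w_0$ and, for $k\ge1$,
\[
z_k=w_k-B_{k-1,k}w_{k-1}=e_k-y_k+B_{k-1,k}y_{k-1}.
\]
Then $z_k\in E_k$, and $\|z_k\|\lesssim2^{-\delta k}$ by \eqref{eq:balance}. The norm of $B_{k,l}$ on $E_k$ is $\lesssim1$ by (c). It is also at most $C2^{k-\sigma l}$, by \eqref{eq:inverse} and $B_{k,l}=B_{0,l}B_{0,k}^{-1}$. Since $\min(1,a)\le a^\delta$ for $a>0$, we get
\[
\|w_l\|\le\sum_{k=0}^l\|B_{k,l}z_k\|\lesssim\sum_{k=0}^l2^{\delta(k-\sigma l)}\,2^{-\delta k}=(l+1)2^{-\kappa l}\lesssim2^{-\kappa l}.
\]
The proposition follows, because $S(0,t_l)(\varphi-\chi)=R_l+y_l+w_l$ and $\kappa\le\delta$.
\end{proof}

\subsection{The transfer function}
The corrected function $\wt\varphi=\varphi-\chi$ satisfies $\|D\wt\varphi\|\le1$ and $\|S(0,t_k)\wt\varphi\|\lesssim2^{-\kappa k}$. Nothing else about it is needed below.

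\begin{proposition}\label{prop:transfer}
There is a function $\psi$ on $[0,1]$, depending linearly on $\wt\varphi$, such that $\wt\varphi=\psi\circ T-\psi$ and $\|\psi\|_\gamma\le C_\gamma$ for every $0<\gamma<\kappa/(1+\kappa)$.
\end{proposition}

\begin{proof}
\emph{Construction.} Define $\psi_k$ on $I$ by summing $\wt\varphi$ from the bases of the towers of level $t_k$:
\[
\psi_k(T^jx)=\sum_{0\le i<j}\wt\varphi(T^ix),\qquad x\in I^{(t_k)}_\alpha,\quad 0\le j<h^{(t_k)}_\alpha .
\]
Then $\psi_0=0$, and $\psi_k$ is $2^{k+1}$-Lipschitz on each floor of level $t_k$. The difference $\psi_{k+1}(y)-\psi_k(y)$ is the sum of $\wt\varphi$ along the past orbit of $y$, from its last visit to $I^{(t_{k+1})}$ up to its last visit to $I^{(t_k)}$. It is thus a sum of at most $\|B(t_k,t_{k+1})\|\lesssim1$ values of $S(0,t_k)\wt\varphi$. Hence $\psi_k$ converges uniformly to a function $\psi$, with
\begin{equation}\label{eq:approx}
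\|\psi-\psi_k\|\lesssim2^{-\kappa k},\qquad\|\psi\|\le C .
\end{equation}
The function $\wt\varphi-(\psi_k\circ T-\psi_k)$ vanishes outside the top floors, and on them it takes values of $S(0,t_k)\wt\varphi$. In the limit, $\wt\varphi=\psi\circ T-\psi$.

\emph{Continuity.} By \eqref{eq:approx}, $\psi$ is right-continuous, has left limits, and has only finitely many jumps larger than any given positive size. If $x$ is interior to some $I_\alpha$, the equation shows that the jumps at $x$ and $Tx$ are equal. Now let $x\in(0,1)$. As there is no connection, either the forward orbit of $x$ avoids the singularities of $T$, or its backward orbit avoids those of $T^{-1}$. The jump is constant along this half-orbit. The half-orbit is infinite, since the heights of all towers tend to infinity. So the jump at $x$ is zero, and $\psi$ extends continuously to $[0,1]$.

\emph{H\"older bound.} Let $0\le x<y\le1$, and let $k\ge0$ be the largest integer with $y-x\le2^{-(1+\kappa)k}$. Since $\psi$ is bounded, we may assume that $k$ is large. By Corollary~\ref{cor:balanced}, the interval $[x,y)$ then contains at most $d$ floors of level $t_k$, and so meets at most $d+2$ of them. Adding the increments of the continuous function $\psi$ over these pieces, we find
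\[
|\psi(y)-\psi(x)|\le2(d+2)\|\psi-\psi_k\|+2^{k+1}(y-x)\lesssim2^{-\kappa k}.
\]
As $2^{-(1+\kappa)(k+1)}<y-x$, this gives $|\psi(y)-\psi(x)|\le C_\gamma(y-x)^\gamma$ for every $\gamma<\kappa/(1+\kappa)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Take $\chi$ and $\psi$ from Propositions~\ref{prop:correction} and~\ref{prop:transfer}, and subtract from $\psi$ its mean. Since $\kappa\le1/4$, we have $\kappa/(1+\kappa)\ge\sigma\theta\eta/5>\bar\delta$. This gives existence, linearity and boundedness.

For uniqueness, suppose that $\chi+\psi\circ T-\psi=0$, with $\chi\in\Gamma_u$ and $\psi$ continuous of mean zero. Then $B(0,n)\chi=\psi-\psi\circ T^{(n)}$ is bounded. For $v\in\Gamma_s$ it follows that $\omega(\chi,v)=\omega(B(0,n)\chi,B(0,n)v)\to0$. Hence $\chi\in\Gamma_s\cap\Gamma_u=\{0\}$, and $\psi$ is $T$-invariant. Every orbit meets every $I^{(n)}$, and these intervals shrink to the point $0$. So $\psi$ is constant, and therefore zero.\qed

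\section{Dual Roth type and distributional limit shapes}\label{sec:dual}

In this section $(\pi,\tau)$ is a suspension datum whose backward induction does not stop. We use the dual subdivision, so $N_n=\|\tp B(-n,0)\|$, which is within a factor $d$ of $\|B(-n,0)\|$.

\subsection{The dual Roth type condition}
Put $m_0=0$, and let $m_{j+1}$ be the first $m>m_j$ such that the sequence of steps from $-m$ to $-m_j$ is complete.

\begin{definition}[{\cite[Definition 4.5]{MUY}}]
The datum $(\pi,\tau)$ is of \emph{dual Roth type} if all the $m_j$ exist and the following hold.
\begin{itemize}
\item[(a)] $\|B(-m_{j+1},-m_j)\|\le C_\ep\|B(-m_j,0)\|^\ep$ for every $\ep>0$.
\item[(b)] The dual subdivision has a gap $\theta\in(0,1]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:dualbalanced}
If $(\pi,\tau)$ is of dual Roth type, the dual subdivision is balanced.
\end{lemma}

\begin{proof}
Let $m_{j+2d}\le n<m_{j+2d+1}$. By (F4) all entries of $A(m_j,n)$ are at least $1$, so $h^{(n)}_\alpha\ge N_{m_j}$ for every $\alpha$. Applying (a) $2d+1$ times gives $N_n\le C_\ep N_{m_j}^{1+\ep}$ for every $\ep>0$.
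\end{proof}

\subsection{Distributional convergence}
Let $\chi\in\RA$, put $\chi^{(-n)}=B(-n,0)^{-1}\chi$, and assume that
\begin{equation}\label{eq:central}
\|\chi^{(-n)}\|\lesssim1 .
\end{equation}
This includes the setting of \cite[\S\,5]{MUY}, where $\chi$ belongs to the central Oseledets space of a typical datum. Indeed, $\|\chi^{(-n)}\|$ then grows subexponentially in Zorich time, whereas $N_n$ grows exponentially.

Let $\Omega^{(-n)}_\alpha$ be the continuous function of mean zero on $[0,q_\alpha]$ which is affine on each tile of level $n$, and whose increment across a tile of type $\beta$ is $\chi^{(-n)}_\beta$. These are the functions of \cite[\S\,5.2]{MUY}. Their graphs plot the Birkhoff sums of $\chi^{(-n)}$ under $T^{(-n)}$.

\begin{theorem}[{\cite[Theorem 5.6]{MUY}}]\label{thm:B}
Let $(\pi,\tau)$ be of dual Roth type and let $\chi$ satisfy \eqref{eq:central}. Let $0<\eta\le1$ and $0<\rho<\theta\eta/4$. There is $C>0$ such that, for every $\alpha\in\A$, every $\eta$-H\"older function $\psi$ of mean zero on $[0,q_\alpha]$, and all $0\le m\le n$,
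\[
\Bigl|\int_0^{q_\alpha}\psi\,\bigl(\Omega^{(-n)}_\alpha-\Omega^{(-m)}_\alpha\bigr)\Bigr|\le C\,\|\psi\|_\eta\,\|B(-m,0)\|^{-\rho}.
\]
In particular, $\int_0^{q_\alpha}\psi\,\Omega^{(-n)}_\alpha$ converges as $n\to\infty$.
\end{theorem}

\begin{proof}
Assume that $\|\psi\|_\eta\le1$. Let $F(x)=\int_0^x\psi$ on $J^{(0)}_\alpha$, and let $F=0$ on the other components of $J^{(0)}$. Let $\Phi^{(n)}_\beta$ be the mean of $S(0,n)F$ on $J^{(n)}_\beta$. Then $\|S(0,n)F-\Phi^{(n)}\|\le V_n$, and Proposition~\ref{prop:basic} applies by Lemma~\ref{lem:dualbalanced}.

The function $F$ vanishes at both ends of $[0,q_\alpha]$, and $\Omega^{(-n)}_\alpha$ has slope $\chi^{(-n)}_\beta/q^{(-n)}_\beta$ on each tile of type $\beta$. Integrating by parts and grouping the tiles by type, we get
\[
a_n:=\int_0^{q_\alpha}\psi\,\Omega^{(-n)}_\alpha=-\int_0^{q_\alpha}F\,D\Omega^{(-n)}_\alpha=-\langle\chi^{(-n)},\Phi^{(n)}\rangle,
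\]
where $\langle\cdot,\cdot\rangle$ is the standard scalar product of $\RA$. Now $\chi^{(-m)}=\tp A(m,n)\chi^{(-n)}$. For $m\le n$ with $N_n\le4N_m$, the bounds \eqref{eq:pseudo} and \eqref{eq:central} therefore give
\[
|a_n-a_m|=\bigl|\langle\chi^{(-n)},\Phi^{(n)}-A(m,n)\Phi^{(m)}\rangle\bigr|\le CN_m^{-\rho}.
\]
For arbitrary $m\le n$, insert all the doubling times between $m$ and $n$. The last inequality applies to each pair of consecutive terms, and the resulting geometric series is at most $C'N_m^{-\rho}$.
\end{proof}

\end{document}
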